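\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\operatorname{wt}}

\title{Thinning Fat Minors with Polylogarithmic Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $n$-vertex graph with no $K$-fat $H$ minor is quasi-isometric, with distortion $O(K\log^{10} n)$, to a graph with no $2$-fat $H$ minor, and hence to a graph that excludes an induced minor.
The best previous reduction, by Davies, Hickingbotham, Illingworth and McCarty (2024), stops at fatness $3$.
Their counterexample to the fat minor conjecture shows that reaching fatness $2$ can require distortion $\Omega(\sqrt{\log n})$, so our bound is optimal up to the power of the logarithm.
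The result follows from a partition theorem for arbitrary graphs: there is a partition into connected clusters of strong diameter $O(r\log^{10}n)$ in which any two vertices at distance at most $r$ lie in equal or \emph{adjacent} clusters.
\end{abstract}

\paragraph{AI disclosure.}
The proofs and the text of this paper were produced by an AI system.

\section{Introduction}

\emph{Fat minors} are minors that remain visible when a graph is viewed from far away, and they are a basic object of coarse graph theory.
Throughout, $G$ is a connected unweighted graph on $n\geq 2$ vertices, with shortest-path metric $d_G$.

\begin{definition}
A \emph{$K$-fat model} of a graph $H$ in $G$ consists of nonempty connected vertex sets $B_v$ for $v\in V(H)$ and $P_e$ for $e\in E(H)$, such that $B_v$ meets $P_e$ whenever $v$ is an end of $e$, and any other two of these sets are at distance at least $K$.
If such a model exists, then $G$ has a \emph{$K$-fat $H$ minor}.
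\end{definition}

\begin{definition}
A map $\phi:V(G)\to V(G')$ is a \emph{$q$-quasi-isometry} if every vertex of $G'$ is within distance $q$ of its image, and for all $x,y\in V(G)$,
\[
q^{-1}d_G(x,y)-q\;\leq\; d_{G'}(\phi(x),\phi(y))\;\leq\; q\, d_G(x,y)+q .
\]
We call $q$ the \emph{distortion}.
\end{definition}

Georgakopoulos and Papasoglu~\cite{GP23} conjectured that a graph with no $K$-fat $H$ minor is quasi-isometric to a graph with no $H$ minor, with distortion depending only on $K$ and $H$.
This \emph{fat minor conjecture} would have carried the theory of graph minors over to metric spaces, but it is false~\cite{DHIM24}, even for small $H$~\cite{ADG26}.
One can still ask how far the fatness can be lowered.
The value $K=2$ is a natural target, because there the metric disappears: two sets are at distance at least $2$ exactly when they are disjoint and non-adjacent, so excluding a $2$-fat minor amounts to excluding an \emph{induced} minor.
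Induced minors have a structure theory of their own, with tools that are not available for larger $K$ (see, e.g.,~\cite{BLPP26,CCEL26}).

The state of the art is due to Davies, Hickingbotham, Illingworth and McCarty~\cite{DHIM24}, who showed that constant distortion gets exactly as far as $3$:

\begin{theorem}[\cite{DHIM24}]\label{thm:dhim}
Every graph with no $K$-fat $H$ minor is $K$-quasi-isometric to a graph with no $3$-fat $H$ minor.
However, there are a graph $H$ and graphs $G_q$, $q\geq1$, such that $G_q$ has no $3$-fat $H$ minor and is not $q$-quasi-isometric to any graph with no $2$-fat $H$ minor.
\end{theorem}

The graph $G_q$ is built from the counterexample of Nguyen, Scott and Seymour~\cite{NSS24} to the coarse Menger conjecture, and has $2^{O(q^2)}$ vertices.
In terms of $n$, it therefore forces distortion only $\Omega(\sqrt{\log n})$.
This leaves open how large the gap between fat minors and induced minors really is.
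To our knowledge, no general upper bound was known beyond the trivial $O(\sqrt n)$, obtained by mapping $G$ to a single vertex.

We show that the gap is polylogarithmic, by way of a new kind of graph partition.
A \emph{cluster} is a vertex set $X$ for which $G[X]$ is connected, and its \emph{strong diameter} is the diameter of $G[X]$.
Two disjoint clusters are \emph{adjacent} if an edge of $G$ joins them.

\begin{theorem}[Main Result]\label{thm:main}
For every integer $r\geq1$, every $n$-vertex graph has a partition into clusters of strong diameter $O(r\log^{10}n)$, such that any two vertices at distance at most $r$ lie in equal or adjacent clusters.
\end{theorem}

Section~\ref{sec:main} contains the proof.
Some logarithmic loss is necessary, even in trees.\footnote{For $r\geq2$, take a complete binary tree and replace each edge by a path of length $\lfloor r/2\rfloor$. If a cluster contains an internal node of the original tree, it must contain one of its two children, since otherwise the children lie in distinct non-adjacent clusters. So the cluster of the root contains a leaf, and has diameter $\Omega(r\log(n/r))$.}
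The closest earlier results are the strong sparse partitions of Filtser~\cite{Fil20}, in which nearby vertices are $O(\log n)$ clusters apart, and the shortcut partitions of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{CCLMST24}, which achieve a constant number of hops in minor-free graphs.
What matters here is that the number of hops is exactly one, so that non-adjacent clusters are far apart:

\begin{corollary}\label{cor:thin}
For every $K\geq2$, every $n$-vertex graph $G$ is $O(K\log^{10}n)$-quasi-isometric to a graph $G'$ such that every $2$-fat minor of $G'$ is a $K$-fat minor of $G$.
In particular, if $G$ has no $K$-fat $H$ minor, then $G'$ has no $2$-fat $H$ minor, and the graph obtained by subdividing each edge of $H$ three times is not an induced minor of $G'$.
\end{corollary}

\begin{proof}
Let $\cP$ be the partition of Theorem~\ref{thm:main} for $r=K-1$, and let $D$ bound its strong diameters.
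Let $G'=G/\cP$ be obtained by contracting the clusters, with quotient map $\phi$.
Writing $d'=d_{G'}(\phi(x),\phi(y))$, we have $d'\leq d_G(x,y)\leq (D+1)d'+D$, so $\phi$ is a $(D+1)$-quasi-isometry.
Preimages of connected sets are connected, and preimages of sets at distance at least $2$ are at distance at least $K$.
Hence a $2$-fat model pulls back to a $K$-fat model.
Finally, an induced minor model of the subdivision gives a $2$-fat model of $H$: let $P_e$ be the union of the three branch sets subdividing $e$, and let $B_v$ be the union of the branch set of $v$ with those of its neighbors.
\end{proof}

Thus, up to polylogarithmic distortion, the fat minor conjecture for every $K$ is equivalent to its case $K=2$.
We do not resolve that case, nor do we determine the optimal power of $\log n$.

Theorem~\ref{thm:main} also has consequences for graph decompositions.
Every graph has a partition into clusters of strong diameter $O(\log n)$, colored with $O(\log n)$ colors so that adjacent clusters get different colors~\cite{AP90,LS93}.
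Applied to $G/\cP$, this gives an $O(\log n)$-colored partition of $G$ into clusters of strong diameter $O(r\log^{11}n)$ in which clusters of the same color are at distance more than $r$.
(The distributed decompositions of power graphs in~\cite{RG20,MPU23} bound only the weak diameter.)
If the goal is just to put each nearby pair together, then $O(\sqrt{\log n})$ partitions suffice.
We show this in Section~\ref{sec:pairs}, using the labeling scheme that Petruschka, Petruschka and Tzalik~\cite{PPT26} devised for tree covers:

\begin{corollary}\label{cor:pairs}
For all integers $k,r\geq1$, every $n$-vertex graph has $k$ partitions into clusters of strong diameter $n^{O(1/k^2)}\cdot O(r\log^{11}n)$, such that any two vertices at distance at most $r$ share a cluster in one of them.
\end{corollary}

We begin in Section~\ref{sec:warmup} with the case $r=2$, where the bound is better.
It already thins fatness $3$ to fatness $2$, the step that Theorem~\ref{thm:dhim} rules out at constant distortion.

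\begin{theorem}\label{thm:warmup}
Every $n$-vertex graph has a partition into clusters of strong diameter $O(\log^3 n)$, such that any two vertices at distance at most $2$ lie in equal or adjacent clusters.
\end{theorem}

In what follows, $\lambda=\lceil\log_2 n\rceil$.
All arguments use only that the graph has \emph{at most} $n$ vertices.

\section{Warm-up: From $3$-Fat to $2$-Fat}\label{sec:warmup}

We create the clusters one at a time, and connect each new cluster to all the older clusters that it can reach by a short path of unclustered vertices.
The danger is that a vertex is close to an older cluster in $G$, but every short path to it has already been used up.
We let existing clusters absorb such vertices.
Both steps have counterparts in the cop decompositions of minor-free graphs~\cite{AGGNT14,CCLMST24}.

An absorption uses up more paths, and can trigger further absorptions.
The main point is that these cascades are short in every graph.
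Each step of a cascade will either halve the size of a certain ball, or lose access to one of only $\lambda$ nearby clusters.

\paragraph{The process.}
Fix integers $1\leq g\leq R$.
We maintain a family of disjoint clusters, initially empty.
The other vertices are \emph{free}, and $F$ denotes the subgraph they currently induce.
There are two operations:
\begin{itemize}
\item A \emph{birth} turns a connected set of free vertices into a new cluster. This set is the \emph{core} of the cluster, and its vertices have \emph{depth} $0$.
\item An \emph{absorption} moves one free vertex $v$ into the cluster of a non-free neighbor $w$. We call $w$ the \emph{parent} of $v$, and the depth of $v$ is the depth of $w$ plus one.
\end{itemize}
Absorptions are dictated by a \emph{rule}, specified later.
The process performs an absorption whenever the rule asks for one, and a birth otherwise, until no vertex is free.
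It \emph{aborts} if it is about to create a vertex of depth $g$.
We will show that this never happens for our rules.

A \emph{moment} is a state between two operations.
For free $u,v$, let $\delta(u,v)$ be their distance in $F$.
For a free $v$ and a cluster $X$, let $\delta(v,X)$ be the length of a shortest path from $v$ to $X$ whose vertices, except the last, are free.
These values may be infinite, and we set $\delta(v,X)=0$ for $v\in X$.
We write $\delta_t$ to specify the moment $t$.

If $x$ joins $X$ at some point, then following parents from $x$ gives a path of length less than $g$ to the core of $X$.
At every moment, each vertex of this path is free or in $X$.
This gives the first fact below. The second follows by applying the first to the last vertex of a path realizing $\delta_t(v,X)$.
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item\label{F1} Suppose $x$ joins $X$ at some point. Just before the birth of $X$, the vertex $x$ is within distance $g$ in $F$ of the core of $X$. At every later moment, $\delta(x,X)\leq g$.
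\item\label{F2} If $X$ exists at moment $s$, and $v$ is free at a moment $t\geq s$, then $\delta_s(v,X)\leq\delta_t(v,X)+g$.
\end{enumerate}

The births are the same for every rule. They use ball growing with a standard weight-doubling argument.

\begin{claim}\label{claim:birth}
The births can be performed so that the following hold.
\begin{enumerate}[label=\textup{\textbf{(B\arabic*)}}]
\item\label{B1} Every cluster has strong diameter $O(\lambda^2R)$.
\item\label{B2} If $y$ is in the core of $Y$, and just before the birth of $Y$ we have $\delta(y,X)\leq R$ for an older cluster $X$, then $X$ and $Y$ are adjacent.
\item\label{B3} For every free vertex $v$, at most $\lambda$ clusters $X$ have satisfied $\delta(v,X)\leq R$ at the current moment or at an earlier one.
\end{enumerate}
\end{claim}

\begin{proof}
Let $W=(2\lambda+2)R$.
Each vertex has a weight, initially $1$, and we keep the total weight of the free vertices at most $n$.
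During a birth, $F$ and $\delta$ refer to the moment just before it.

To create $Y$, pick a free vertex $c$, and let $S_i$ be the ball of radius $iW$ around $c$ in $F$.
Take the smallest $i\geq0$ with $\wt(S_{i+1})\leq2\wt(S_i)$.
Since $\wt(S_0)\geq 1$ and the total weight is at most $n$, we have $i\leq\lambda$.
Call $S_i$ the \emph{seed} of $Y$.
Double the weights of the vertices in $S_{i+1}\setminus S_i$, and say that $Y$ \emph{marks} them.
The seed will leave $F$, so the total free weight does not increase.
Consequently, a free vertex has been marked at most $\lambda$ times.

Start with $Y=S_i$, and give its vertices \emph{generation} $0$.
As long as there are a vertex $y\in Y$ and an older cluster $X$, not adjacent to $Y$, with $\delta(y,X)\leq R$, add to $Y$ all but the last vertex of a path realizing $\delta(y,X)$.
The newly added vertices get the generation of $y$ plus one.
This makes $X$ adjacent to $Y$, so each older cluster is handled at most once.
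The resulting set is the core of $Y$, and \ref{B2} holds.

We show, by induction on the births, that generations never exceed $\lambda$.
Suppose this holds for a cluster $X$.
Then every vertex of $X$ is joined to the seed of $X$ by a path in $X$ of length at most $g+\lambda R$.
It follows that at every moment after the birth of $X$,
\begin{equation}\label{eq:mark}
\text{if $v$ is free and $\delta(v,X)\leq(\lambda+1)R$, then $X$ has marked $v$.}
\end{equation}
Indeed, just before the birth of $X$, the distance in $F$ from $v$ to the seed was at most $(\lambda+1)R+g+\lambda R\leq W$, and $v$ is not in the seed.

Now suppose a vertex of the new cluster $Y$ gets generation $\lambda+1$.
Tracing back, we find $\lambda+1$ added paths, where the first starts at a vertex $y_0$ of the seed and each of the others starts on the previous one.
They lead to $\lambda+1$ distinct older clusters $X$, each with $\delta(y_0,X)\leq(\lambda+1)R$.
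By~\eqref{eq:mark}, all of them marked $y_0$, which was free just before this birth. This is a contradiction, and the induction is complete.

Property \ref{B3} now follows from~\eqref{eq:mark}.
Every vertex of $Y$ is within distance $\lambda W+\lambda R+g$ of $c$ in $G[Y]$, which gives \ref{B1}.
\end{proof}

\paragraph{The rule.}
To prove Theorem~\ref{thm:warmup}, set $g=2\lambda+1$ and $R=4g$.
The rule asks for an absorption whenever a non-free vertex $w$ has two neighbors $u,v$ in one of the following situations.
\begin{description}
\item[Split:] Both $u$ and $v$ are free, and $\delta(u,v)>2g$.
Consider their balls of radius $g-\operatorname{depth}(w)-1$ in $F$, and name the two vertices so that the ball of $v$ has no more vertices than that of $u$.
Absorb $v$ with parent $w$.
\item[Loss of $X$:] The vertex $v$ is free, $u$ lies in a cluster $X$, and $\delta(v,X)>2g$.
Absorb $v$ with parent $w$.
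\end{description}
If there are several options, choose any.

\begin{claim}\label{claim:noabort1}
With this rule, the process does not abort.
\end{claim}

\begin{proof}
Otherwise there is a path $w_0,w_1,\dots,w_g$, where $w_0$ is a core vertex, $w_{i-1}$ is the parent of $w_i$, and $w_g$ is about to be absorbed.
Let $t_i$ be the moment just before $w_i$ leaves $F$, with $t_g$ the final moment.
We refer to the absorption of $w_i$ as \emph{step $i$}.
The vertices $w_i,\dots,w_g$ are all free up to and including moment $t_i$.

\emph{At most $\lambda$ steps are splits.}
Let $U_i$ be the ball of radius $g-i$ around $w_i$ in $F$ at moment $t_i$.
Since $F$ only shrinks, the ball of radius $g-i$ at moment $t_i$ around any free neighbor of $w_{i-1}$ is contained in $U_{i-1}$.
In particular, $U_i\subseteq U_{i-1}$.
If step $i$ is a split, then the two balls compared by the rule are disjoint subsets of $U_{i-1}$, so $|U_i|\leq|U_{i-1}|/2$.
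As $|U_0|\leq n$ and $|U_g|\geq1$, the bound follows.

\emph{No cluster is lost twice.}
Suppose steps $i<j$ are both losses of $X$.
Then $X$ exists at moment $t_i$, and $w_{j-1}$ has a neighbor $u$ that joins $X$ at some point.
Using the free path $w_i,\dots,w_{j-1}$ and \ref{F1} for $u$, we get
\[
\delta_{t_i}(w_i,X)\leq (j-1-i)+1+g\leq2g,
\]
which contradicts step $i$ being a loss of $X$.

\emph{At most $\lambda$ clusters are lost.}
Let step $i$ be a loss of $X$, witnessed by the neighbor $u\in X$ of $w_{i-1}$.
Note that $w_{i-1}\notin X$, since $\delta_{t_i}(w_i,X)>1$.
We show that $\delta(w_i,X)\leq3g$ at some moment no later than $t_i$.
If $X$ exists at moment $t_{i-1}$, then the path $w_i,w_{i-1},u$ and \ref{F1} give $\delta_{t_{i-1}}(w_i,X)\leq 2+g$.
Otherwise, $X$ is born after $w_{i-1}$ has left $F$.
Just before that birth, $u$ and $w_i$ are free and the rule asks for no split, so $\delta(w_i,u)\leq2g$.
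By \ref{F1}, there is then a walk in $F$ of length at most $3g$ from $w_i$ to the core of $X$.
Stopping it at its first core vertex shows that $\delta(w_i,X)\leq3g$ just after the birth.

In both cases, $\delta(w_g,X)\leq 4g=R$ at the same moment.
Since $w_g$ is still free at moment $t_g$, property \ref{B3} allows at most $\lambda$ such clusters $X$.

Altogether there are at most $2\lambda<g$ steps, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
By Claim~\ref{claim:noabort1} and \ref{B1}, the process ends with a partition of strong diameter $O(\lambda^3)$.
Adjacent vertices clearly lie in equal or adjacent clusters.
So let $u\in X$ and $v\in Y$ have a common neighbor $w$, where $X$ is older than $Y$.
Consider the moment just before the birth of $Y$.
Then $v$ is free, $u$ is free or in $X$, and the rule asks for no absorption. Hence
\begin{align*}
\delta(v,X)&\leq 2+g &&\text{if $w$ is free, by \ref{F1},}\\
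\delta(v,X)&\leq 2g+g &&\text{if $w$ is not free and $u$ is free, by \ref{F1} and as there is no split,}\\
\delta(v,X)&\leq 2g &&\text{if $w$ is not free and $u\in X$, as there is no loss.}
\end{align*}
By \ref{F1}, some vertex $y$ of the core of $Y$ has $\delta(y,v)\leq g$, so $\delta(y,X)\leq4g=R$.
By \ref{B2}, the clusters $X$ and $Y$ are adjacent.
\end{proof}

This argument is specific to distance $2$.
The halving works because the vertex $w$ between $u$ and $v$ is also the parent of $v$.
On a longer path, the vertex whose removal first cut the path can lie in a different cluster from the one next to $v$, and then a split need not make any progress relative to the parent.
One could instead contract the clusters and repeat, but each repetition only halves the distances, and the resulting diameter is $(\log n)^{O(\log r)}$.
To prove Theorem~\ref{thm:main}, we need a second rule that brings a large distance down to $2$ in one pass.

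\section{Proof of Main Theorem~\ref{thm:main}}\label{sec:main}

Given a short path, we no longer try to make the clusters of its ends adjacent to each other.
We settle for making both of them adjacent to a third cluster, namely the first one to touch the path.
For an integer $h\geq2$, we will ensure the following for every path $P$ of length at most $h$:
\begin{enumerate}[label=\textbf{(H)}]
\item\label{H} Let $u$ be a vertex of $P$ that leaves $F$ first, and let $X$ be its cluster. Then each end of $P$ lies in $X$ or in a cluster adjacent to $X$.
\end{enumerate}
We do this in Section~\ref{sec:twohops}, at a cost polynomial in $h$.
In Section~\ref{sec:fewhops} we show that $h=O(\log n)$ is enough.

\subsection{From $h$ hops to two}\label{sec:twohops}

\begin{claim}\label{claim:twohops}
For every $h\geq2$, the graph $G$ has a partition $\cP$ into clusters of strong diameter $O(h^3\lambda^3)$, such that the clusters of any two vertices at distance at most $h$ are at distance at most $2$ in $G/\cP$.
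\end{claim}

\begin{proof}
Run the process of Section~\ref{sec:warmup} with $g=\lambda h^2$ and $R=(2h+1)g$, with the births of Claim~\ref{claim:birth}, and with the following rule in place of the earlier one.

\paragraph{The rule.}
A \emph{lead} of a cluster $X$ is a path $v_0,v_1,\dots,v_j$ in $G$ with $1\leq j\leq h$, such that $v_0\in X$ and all of $v_1,\dots,v_j$ were free just before $v_0$ left $F$.
Every prefix of positive length of a lead is again a lead.
The lead is \emph{violated} if $v_j$ is currently free and
\[
\delta(v_j,X)>2gj .
\]
Whenever there is a violated lead, take a \emph{shortest} one, over all clusters.
Then $j\geq2$, since a free $v_1$ has $\delta(v_1,X)=1$.
Moreover, $v_{j-1}$ is not free. If it were, then $\delta(v_j,X)\leq 1+\delta(v_{j-1},X)\leq 1+2g(j-1)\leq 2gj$, as the shorter lead is not violated.
Absorb $v_j$ with parent $v_{j-1}$, and give this absorption the \emph{tag} $(X,j)$.

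\paragraph{The process does not abort.}
Otherwise, define $w_0,\dots,w_g$, the steps, and the moments $t_i$ as in the proof of Claim~\ref{claim:noabort1}.
Let $(X_i,j_i)$ be the tag of step $i$, so that
\begin{equation}\label{eq:far}
\delta_{t_i}(w_i,X_i)>2gj_i .
\end{equation}
Call a step $i\geq2$ a \emph{drop} if $j_i\leq j_{i-1}$.

Consider a drop $i$, and the lead $v_0,\dots,v_{j_i}$ that caused it.
Its penultimate vertex is $w_{i-1}$, which differs from $v_0$ and was free just before $v_0$ left $F$.
As $w_{i-1}$ left $F$ on its own, by an absorption, $v_0$ left strictly earlier.
So at moment $t_{i-1}$, the prefix ending at $w_{i-1}$ was already a lead, of length $j_i-1<j_{i-1}$.
A shortest violated lead at that moment had length $j_{i-1}$, so this prefix was not violated:
\begin{equation}\label{eq:near}
\delta_{t_{i-1}}(w_{i-1},X_i)\leq2g(j_i-1).
\end{equation}

Different drops have different tags. Indeed, if drops $i<i'$ both had the tag $(X,j)$, then
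\begin{align*}
\delta_{t_i}(w_i,X)&\leq g+\delta_{t_i}(w_{i'-1},X) &&\text{as $w_i,\dots,w_{i'-1}$ are free at moment $t_i$,}\\
&\leq 2g+\delta_{t_{i'-1}}(w_{i'-1},X) &&\text{by \ref{F2},}\\
&\leq 2gj &&\text{by~\eqref{eq:near} for the drop $i'$,}
\end{align*}
contrary to~\eqref{eq:far}.

For every drop $i$, inequality~\eqref{eq:near} also gives $\delta_{t_{i-1}}(w_g,X_i)\leq g+2g(h-1)\leq R$.
By \ref{B3}, at most $\lambda$ clusters occur in the tags of drops.
As $2\leq j_i\leq h$, there are at most $\lambda(h-1)$ drops.
They divide $j_1,\dots,j_g$ into at most $\lambda(h-1)+1\leq\lambda h$ strictly increasing runs, each with at most $h-1$ terms.
Thus $g\leq\lambda h(h-1)$, contradicting the choice of $g$.

\paragraph{Property \ref{H} holds.}
Let $P$, $u$ and $X$ be as in \ref{H}, and let $x$ be an end of $P$ that lies in a cluster $Y\neq X$.

Suppose first that $X$ is older than $Y$, and consider the moment just before the birth of $Y$, when $x$ is free and no lead is violated.
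If $u$ is already in $X$, then the subpath of $P$ from $u$ to $x$ is a lead, so $\delta(x,X)\leq2gh$.
If $u$ is still free, then so is all of $P$, and \ref{F1} gives $\delta(x,X)\leq h+g\leq2gh$.
In either case, \ref{F1} provides a vertex $y$ in the core of $Y$ with $\delta(y,X)\leq g+2gh=R$.

Suppose now that $Y$ is older than $X$.
Just before the birth of $X$, the vertex $u$ is free, and hence so is all of $P$.
Applying \ref{F1} to both $u$ and $x$, we find a vertex $y$ in the core of $X$ with $\delta(y,Y)\leq g+h+g\leq R$.

In both cases \ref{B2} shows that $X$ and $Y$ are adjacent, which proves \ref{H}.
So the clusters of the two ends of $P$ are at distance at most $2$ in the quotient.
By \ref{B1}, the strong diameter is $O(\lambda^2R)=O(h^3\lambda^3)$.
\end{proof}

\subsection{Reduction to logarithmically many hops}\label{sec:fewhops}

To make the dependence on $r$ linear, we first contract a strong sparse partition.

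\begin{theorem}[\cite{Fil20}]\label{thm:filtser}
For every $r>0$, every $n$-vertex graph has a partition into clusters of strong diameter $O(r\log n)$, such that every ball of radius $r$ meets $O(\log n)$ clusters.
\end{theorem}

Partitions compose as follows.
If $\cP$ is a partition of $G$ of strong diameter at most $D$, then a cluster of strong diameter at most $D'$ in $G/\cP$ pulls back to a cluster of strong diameter less than $(D+1)(D'+1)$ in $G$.
Two disjoint clusters of $G/\cP$ are adjacent if and only if their preimages are.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We contract three times.
\begin{enumerate}
\item Obtain $G_1$ from $G$ by contracting the partition of Theorem~\ref{thm:filtser}.
Let $h=O(\log n)$, with $h\geq2$, bound the number of clusters meeting a ball of radius $r$.
A path of length at most $r$ lies in such a ball, so its image is a connected subgraph of $G_1$ with at most $h$ vertices.
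Thus, distances at most $r$ in $G$ become at most $h$ in $G_1$.
\item Obtain $G_2$ from $G_1$ by contracting the partition of Claim~\ref{claim:twohops}.
Distances at most $h$ in $G_1$ become at most $2$ in $G_2$.
\item Obtain $G_3$ from $G_2$ by contracting the partition of Theorem~\ref{thm:warmup}.
Distances at most $2$ in $G_2$ become at most $1$ in $G_3$.
\end{enumerate}
The preimages in $G$ of the vertices of $G_3$ form the required partition.
Their strong diameter is
\[
O(r\log n)\cdot O(h^3\log^3n)\cdot O(\log^3n)=O(r\log^{10}n).\qedhere
\]
\end{proof}

\section{Proof of Corollary~\ref{cor:pairs}}\label{sec:pairs}

Let $Q=G/\cP$, where $\cP$ is the partition of Theorem~\ref{thm:main}.
A pair at distance at most $r$ in $G$ maps to a vertex or an edge of $Q$.
Corollary~\ref{cor:pairs} therefore follows by pulling back the partitions of the next claim, for the largest power of two $d=\Omega(k^2)$ at which it uses at most $k$ partitions. (For $d=1$ it uses one.)

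\begin{claim}
If $d$ is a power of two, then $Q$ has $O(\sqrt d)$ partitions into clusters of strong diameter $O(n^{1/d}\log n)$, such that every edge lies inside a cluster of one of them.
\end{claim}

\begin{proof}
We first divide $V(Q)$ into \emph{layers} $L_1,\dots,L_d$. Let $Q_\ell=Q-(L_1\cup\dots\cup L_{\ell-1})$.
Each $L_\ell$ will be a union of \emph{cells} of strong diameter $O(n^{1/d}\log n)$ that are pairwise at distance at least $5$ in $Q_\ell$.
We use exponential shifts, as in~\cite{MPX13,EN16}.

Give each vertex $c$ of $Q_\ell$ an independent exponential shift $s_c$ of rate $\beta=n^{-1/d}/20$.
The \emph{score} of $c$ at $v$ is $s_c-d_{Q_\ell}(c,v)$.
The cell of $c$ consists of the vertices at which the score of $c$ exceeds all other scores by at least $5$.
Along with any vertex, a cell contains every shortest path from that vertex to $c$, and these paths have length at most $s_c$.
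A difference of two scores changes by at most $2$ along an edge, so distinct cells are at distance at least $5$.
By memorylessness, the two largest scores at a vertex differ by less than $5$ with probability at most $1-e^{-5\beta}\leq5\beta$ (see~\cite{MPX13}).
Hence, with probability at least $1/2$, all shifts are at most $\ln(4n)/\beta$ and less than an $n^{-1/d}$ fraction of $Q_\ell$ lies outside the cells.
Fix such an outcome for each $\ell$. After $d$ layers, no vertex remains.

Next we cover the edges between $B=L_1\cup\dots\cup L_{d/2}$ and $A=L_{d/2+1}\cup\dots\cup L_d$, using the bipartite labeling scheme of~\cite{PPT26}.
Write the indices $1,\dots,d/2$ in distinct entries of a square matrix of side $\lceil\sqrt{d/2}\rceil$.
Each row and each column gets a partial labeling of the vertices, as follows.
\begin{description}
\item[Labels of $A$:] A vertex $y\in A$ scans, in increasing order, the indices $\ell\leq d/2$ for which it has a neighbor in $L_\ell$.
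It \emph{accepts} $\ell$ unless it has already accepted an index in the same row or column.
An accepted index becomes the label of $y$ for its row and for its column.
\item[Labels of $B$:] Let $x\in L_m$, where $m$ is in entry $(i,j)$.
Its label for row $i'$ is the index in entry $(i',j)$, and its label for column $j'$ is the index in entry $(i,j')$, whenever these entries are nonempty.
\end{description}
Let $xy$ be an edge with $x\in L_m\subseteq B$ and $y\in A$.
Since $y$ scans $m$, it accepts some $\ell\leq m$ that shares a row or a column with $m$.
If they share a row, then $x$ and $y$ both have label $\ell$ for the column of $\ell$.
Otherwise, both have label $\ell$ for the row of $\ell$.

It remains to turn labels into connected clusters.
Fix a row or a column, an index $\ell$ in it, and a cell $C$ of $L_\ell$.
All vertices of $C$ have label $\ell$ in this labeling.
Extend $C$ by its neighbors in $A$ with label $\ell$, and then by \emph{their} neighbors with label $\ell$ in $L_{\ell+1}\cup\dots\cup L_{d/2}$.
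The extension is a cluster whose vertices all have label $\ell$ and are within distance $2$ of $C$ in $Q_\ell$.
So the extensions for a fixed labeling are disjoint, and we complete them to a partition with singletons.
The edge $xy$ above lies inside an extension: that of the cell of $x$ if $\ell=m$, and that of a cell of $L_\ell$ adjacent to $y$ if $\ell<m$.

Finally, apply the same construction recursively to the layers of $A$ and to the layers of $B$.
The two recursive calls use disjoint sets of vertices, so they can share their partitions.
A single layer needs one partition, given by its cells.
The total number of partitions satisfies $T(1)=1$ and $T(d)=T(d/2)+2\lceil\sqrt{d/2}\rceil$, so $T(d)=O(\sqrt d)$.
\end{proof}

\end{document}
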